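# Short proofs of convergence to equilibrium for diffusion on a time-dependent network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, Dier and Kramar Fijavž studied the long-time behaviour of diffusion on a finite network with time-dependent Kirchhoff conditions. We prove their main convergence theorem in half a page, with the optimal rate and without spectral theory. One logarithmic estimate then handles both of their non-conservative cases. We also prove well-posedness directly, so no abstract maximal regularity theorem is needed. One assertion of the original theorems, exponential decay for every square-integrable source, is false. We give a counterexample and, for the main theorem, determine exactly the sources for which it holds.

## 1. Introduction

### The problem

Let $G$ be a finite connected graph with $m$ edges, each identified with $[0,1]$. An integral without limits is over $G$. Let $H=L^2(G)$, with norm $\|\cdot\|$, and let $V$ be the space of continuous functions on $G$ that are $H^1$ on each edge. All functions are real. Put
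$$\bar f=\frac1m\int f,\qquad \tilde f=f-\bar f,\qquad \operatorname{osc}f=\max f-\min f .$$

The coefficients $b(t)$ and $\mu(t)$ take the constant values $b_j(t)$ and $\mu_j(t)$ on edge $j$. Throughout, $b_j$ is measurable, $\mu_j$ is locally Lipschitz, and
$$\varepsilon\le b_j(t),\ \mu_j(t)\le\varepsilon^{-1}\qquad(t\ge0)$$
for some $\varepsilon>0$. These are the standing assumptions of [1], where the diffusion coefficients are $c_j=\mu_j/b_j$.

Given $u^0\in V$ and $F\in L^2_{\rm loc}([0,\infty);H)$, we consider $b\dot u=\mu u''+F$. At each vertex, the outgoing derivatives of $u$, weighted by the $\mu_j$, must sum to zero (the Kirchhoff condition). A *solution* is a function $u\in H^1_{\rm loc}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ with $u(0)=u^0$ such that, for almost every $t$,
$$\int b\,\dot u\,v+\int\mu\,u'v'=\int Fv\qquad\text{for all }v\in V. \tag{1}$$
We say that $g$ *decays exponentially* if $|g(t)|\le Ce^{-\eta t}$ for some $C,\eta>0$.

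### Previous work

Classical solvability on networks goes back to von Below [3], and the autonomous asymptotics were treated by form methods in [7]. The results considered here are due to Arendt, Dier and Kramar Fijavž [1]. All references to [1] are to its arXiv version.

Their main theorem, Theorem 5.4, treats the conservative case $b\equiv1$. Theorems 5.6 and 5.8 treat Lipschitz $b$ with $\dot b_j\le0$ and $\dot b_j\le 2cb_j$, respectively. The proofs combine an energy estimate with a uniform spectral gap. The gap is obtained from the spectral theorem, norm continuity of resolvents, continuity of eigenvalues via Riesz projections, and a compactness argument at $t=\infty$.

Well-posedness in [1] rests on the maximal regularity theorem of Arendt, Dier, Laasri and Ouhabaz [2], which Dier [4] extended to symmetric forms of bounded variation. Laasri and Mugnolo [8] later studied the long-time behaviour of general non-autonomous forms by product integrals. I know of no later proof of the three stability theorems of [1].

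### A necessary correction

The three theorems assert that $\|\tilde u(t)\|$ decays exponentially whenever $F\in L^2(0,\infty;H)$ and $\bar F=0$. This fails on every graph and for all coefficients.

Let $\phi(x)=\cos2\pi x$ on every edge. Then $\phi\in V$, its derivative vanishes at every vertex, and its integral over every edge is zero. Hence
$$u=\frac{\phi}{1+t}\quad\text{solves (1) with}\quad F=\Big(\frac{4\pi^2\mu}{1+t}-\frac{b}{(1+t)^2}\Big)\phi .$$
Here $F\in L^2(0,\infty;H)$ and $\bar F=0$, but $\|\tilde u(t)\|=\sqrt{m/2}\,/(1+t)$. The error in [1] is a use of the integral form of Gronwall's inequality with a negative kernel.

We therefore prove the convergence assertions of [1] under their original hypotheses, and replace the false decay bound by the correct one.

### Results

Define
$$\lambda(t)=\inf\Big\{\int\mu(t)f'^2:\ f\in V,\ \bar f=0,\ \|f\|=1\Big\}.$$
This is the second eigenvalue $\lambda_2(t)$ of [1], although the proofs do not use that fact.

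**Theorem 1 (main theorem).** *Let $b\equiv1$. Then $\lambda(t)\ge\varepsilon/m^2$, the mean of the solution is $\bar u(t)=\bar u^0+\int_0^t\bar F\,ds$, and*
$$\|\tilde u(t)\|\le e^{-\int_0^t\lambda}\,\|\tilde u^0\|+\int_0^te^{-\int_s^t\lambda}\,\|\tilde F(s)\|\,ds. \tag{2}$$
*In particular:*

1. *If $F\in L^2(0,\infty;H)$, then $\tilde u(t)\to0$ in $H$. If also $\int_0^t\bar F\,ds\to\ell$, then $u(t)\to\bar u^0+\ell$ in $H$.*
2. *If $\|\tilde F\|$ decays exponentially, so does $\|\tilde u\|$.*
3. *Any two solutions $u,v$ with the same source satisfy $\|\tilde u(t)-\tilde v(t)\|\le e^{-\int_0^t\lambda}\|\tilde u(0)-\tilde v(0)\|$.*

The mean $\bar u$ is the function $w$ of [1, Theorem 5.4]. Estimate (2) cannot be improved. It is an equality when $\mu$ is independent of time, $u^0$ is an eigenfunction for $\lambda$, and $F=g(t)u^0$ with $g\ge0$.

**Theorem 2 (non-conservative case).** *Let the $b_j$ be Lipschitz on $[0,\infty)$, and choose $\gamma\ge 0$ with $|\dot b_j|\le\gamma b_j$. There are $C,\delta>0$, depending only on $m,\varepsilon,\gamma$, such that*
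$$\|\tilde u(t)\|\le Ce^{-\delta t}\|\tilde u^0\|+C\int_0^te^{-\delta(t-s)}\|F(s)\|\,ds. \tag{3}$$
*Thus $\tilde u(t)\to0$ if $F\in L^2(0,\infty;H)$. Moreover, $u(t)$ converges in $H$ to a constant in each of the following cases:*

1. *$F\in L^1(0,\infty;H)$. The convergence is exponential if $\|F\|$ decays exponentially.*
2. *$F\in L^2(0,\infty;H)$, $\bar F=0$, and every $b_j$ is monotone.*

**Theorem 3 (well-posedness; [1, Theorem 3.3 and Corollary 3.4]).** *Under the standing assumptions there is exactly one solution, and it lies in $C([0,\infty);V)$. For almost every $t$ it is $H^2$ on each edge and satisfies the differential equation and the Kirchhoff conditions.*

### What is new

- **The main theorem.** The spectral part of the proof in [1] is replaced by the one-line inequality (4). What remains is the classical energy method. The gain is that nothing else is needed.
- **The non-conservative theorems.** They get a single short proof, with no restriction on the sign or size of $\dot b$. In the setting of their Theorem 5.8, the authors of [1] leave open whether the mean converges or is even bounded. It converges for integrable sources, including $F=0$. It can be unbounded for square-integrable sources of mean zero (Section 5).
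- **Well-posedness.** A scalar factor makes the conductivities nonincreasing. Existence and uniqueness then take one inequality each, and [2] is not needed.
- **The correction.** Proposition 4 gives a necessary and sufficient condition for the exponential decay asserted in [1, Theorem 5.4].

We use no result of [1]. Beyond basic facts about Hilbert spaces, Sobolev functions and linear ODEs, we quote only one textbook embedding, stated in Section 4. That section is independent of Sections 2 and 3.

## 2. Proof of the main theorem

Let $f\in V$. Join a minimum point of $f$ to a maximum point by a simple path. This gives $\operatorname{osc}f\le\int|f'|$, and hence
$$m^{-1/2}\|\tilde f\|\le\operatorname{osc}f\le m^{1/2}\|f'\|. \tag{4}$$
So $\lambda(t)\ge\kappa:=\varepsilon/m^2$. The function $\lambda$ is bounded, and it is measurable because it is an infimum of continuous functions.

Taking $v=1$ in (1) gives $\frac{d}{dt}\bar u=\bar F$. Taking $v=\tilde u(t)$ gives
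$$\frac12\frac d{dt}\|\tilde u\|^2+\int\mu u'^2=\int\tilde F\tilde u. \tag{5}$$
The function $y=\|\tilde u\|$ is locally absolutely continuous, and (5) yields $y\dot y\le-\lambda y^2+\|\tilde F\|y$. Since $y\ge0$, we have $\dot y=0$ at almost every zero of $y$. Therefore
$$\dot y\le-\lambda y+\|\tilde F\|\qquad\text{almost everywhere.}$$
Multiplying by $e^{\int_0^t\lambda}$ and integrating proves (2).

Assertion 2 is immediate from (2), and assertion 3 follows by linearity. For assertion 1, split the integral at $t/2$ and use Cauchy–Schwarz. For $g\in L^2(0,\infty)$ this gives
$$\int_0^te^{-\kappa(t-s)}|g(s)|\,ds\le\frac{e^{-\kappa t/2}\|g\|_{L^2(0,\infty)}+\|g\|_{L^2(t/2,\infty)}}{\sqrt{2\kappa}}\longrightarrow0. \tag{6}$$
∎

## 3. Proof of Theorem 2

The hypothesis of [1, Theorem 5.8] is $\dot b_j\le2cb_j$ with $c<\inf\lambda$. This is not really a smallness condition. Multiplying $b,\mu,F$ by a large constant makes $\inf\lambda$ as large as we like and changes neither $u$ nor $\dot b_j/b_j$. A proof at full strength must therefore cover every Lipschitz $b$, and cannot rely on absorbing $\dot b$ into the spectral gap.

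We use the logarithmic test function of Nash [10] and Moser [9]. In one space dimension, (4) and the maximum principle make the rest of their theory unnecessary. A similar shortcut is known for elliptic equations in the borderline dimension; see [6].

By Theorem 3, $u$ is continuous and bounded on $[0,T]\times G$ for every $T$. Let $\Phi\ge0$ be convex and $C^2$ on an interval containing the values of $u$. Taking $v=\Phi'(u(t))\in V$ in (1) and using the chain rule gives
$$\frac d{dt}\int b\,\Phi(u)+\int\mu\,\Phi''(u)u'^2\le\gamma\int b\,\Phi(u)+\int F\,\Phi'(u). \tag{7}$$

In Steps 1–3 we assume $F=0$. Multiply (7) by $e^{-\gamma t}$ and integrate. With $K=e^\gamma/\varepsilon^2$, we obtain
$$\int\Phi(u(t))+\int_s^t\!\!\int\Phi''(u)u'^2\le K\int\Phi(u(s))\qquad(s\le t\le s+1). \tag{8}$$
We use three choices of $\Phi$.

**Step 1: the maximum principle.** Take $\Phi(r)=\big((r-\max u(s))^+\big)^3$. The right side of (8) vanishes, so $\max u(t)$ is nonincreasing. Applying this to $-u$ shows that $\min u(t)$ is nondecreasing.

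**Step 2: the oscillation contracts.** Put $a=4m^2K$ and $q=(1+e^{-a/2})^{-1}<1$. We claim that
$$\operatorname{osc}u(s+1)\le q\operatorname{osc}u(s). \tag{9}$$
If $u(s)$ is constant, this follows from Step 1. Otherwise, after scaling $u$ and adding a constant, we may assume that $\min u(s)=e^{-a}$ and $\max u(s)=1$.

By Step 1, $e^{-a}\le u\le1$ at all later times, and $\operatorname{osc}\log u(t)$ is nonincreasing. Take $\Phi=-\log$, so that $0\le\Phi(u)\le a$ and $\Phi''(u)u'^2=|(\log u)'|^2$. Then (4) and (8) give
$$\big(\operatorname{osc}\log u(s+1)\big)^2\le m\int_s^{s+1}\|(\log u)'\|^2\,dt\le m^2Ka=\frac{a^2}4 .$$
Thus $\min u(s+1)\ge e^{-a/2}\max u(s+1)$. Since $\max u(s+1)\le1$,
$$\operatorname{osc}u(s+1)\le1-e^{-a/2}=q(1-e^{-a}),$$
which is (9).

**Step 3: the norm contracts.** Take $\Phi(r)=(r-\bar u(s))^2$. In the same way,
$$\big(\operatorname{osc}u(s+1)\big)^2\le m\int_s^{s+1}\|u'\|^2\,dt\le mK\|\tilde u(s)\|^2 .$$
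Fix an integer $N\ge1$ with $m\sqrt K\,q^{N-1}\le\frac12$. By (4) and (9),
$$\|\tilde u(s+N)\|\le\tfrac12\|\tilde u(s)\|. \tag{10}$$

**Step 4: the source.** Now let $F$ be arbitrary. Below, $C$ denotes constants depending only on $m,\varepsilon,\gamma$.

Let $z$ be any solution with source $F$, and put $y=\|b^{1/2}z\|$. As in Section 2, inequality (7) with $\Phi(r)=r^2$ gives $\dot y\le\frac\gamma2y+\varepsilon^{-1/2}\|F\|$. Hence
$$\|z(t)\|\le C\|z(s)\|+C\int_s^t\|F\|\qquad(s\le t\le s+N). \tag{11}$$

Let $v$ be the solution on $[s,\infty)$ with zero source and $v(s)=u(s)$. Applying (10) to $v$ and (11) to $u-v$ gives
$$\|\tilde u(s+N)\|\le\tfrac12\|\tilde u(s)\|+C\int_s^{s+N}\|F\| .$$
For $nN\le t<(n+1)N$, iterate this up to time $nN$, and then apply (11) to $u-\bar u(nN)$. The result is
$$\|\tilde u(t)\|\le C2^{-n}\|\tilde u^0\|+C\sum_{i=0}^n2^{i-n}\int_{iN}^{\min\{t,(i+1)N\}}\|F\| .$$
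This proves (3) with $\delta=(\log2)/N$. If $F\in L^2(0,\infty;H)$, then $\tilde u(t)\to0$ by (6), with $\delta$ in place of $\kappa$.

**Step 5: the mean.** Put $\beta=\int b\ge m\varepsilon$ and $k=\beta^{-1}\int bu$. Since $k-\bar u=\beta^{-1}\int b\tilde u$, we have $\|u-k\|\le C\|\tilde u\|$. Taking $v=1$ in (1) gives
$$\beta\dot k=\int\dot b\,(u-k)+\int F,\qquad\text{so}\qquad|\dot k|\le C\big(\|\dot b\|\,\|\tilde u\|+|\bar F|\big).$$

In case 1, $\|\dot b\|$ is bounded, and by (3) the function $\|\tilde u\|$ is integrable and tends to zero. In case 2, $\|\tilde u\|$ is bounded and tends to zero, and $\|\dot b\|$ is integrable because each $b_j$ is bounded and monotone. In both cases $\dot k$ is integrable, so $k$ converges and $u$ has the same limit.

If $\|F\|$ decays exponentially, then so do $\|\tilde u\|$ and $\dot k$, and the convergence is exponential. ∎

*Remark.* If $u^0\ge0$ and $F\ge0$, the choice $\Phi(r)=(r^-)^3$ makes the last term of (7) nonpositive. It follows that $u\ge0$, which is the positivity theorem [1, Theorem 4.2].

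## 4. Proof of Theorem 3

Existence uses the standard Galerkin method [5, §7.1]. Uniqueness uses difference quotients in time, as does [4, §3], but we need only a one-sided inequality and no product rule.

It suffices to work on $[0,T]$. Choose $L$ with $\dot\mu_j\le L\mu_j$ on this interval, and multiply $b,\mu,F$ by $e^{-Lt}$. This does not change the solutions of (1), and the coefficients remain bounded above and away from zero. So we may assume that **every $\mu_j$ is nonincreasing**.

**Existence.** Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ of $V$ that contain $u^0$ and have dense union. Restricted to $V_n$, equation (1) is a linear ODE whose mass matrix is bounded, measurable and uniformly positive definite. It has a solution $u_n\in H^1(0,T;V_n)$ with $u_n(0)=u^0$. Testing with $2\dot u_n$ and using $\dot\mu\le0$ gives
$$2\int b\,\dot u_n^2+\frac d{dt}\int\mu\,u_n'^2\le2\int F\dot u_n\le\int b\,\dot u_n^2+\int\frac{F^2}b .$$

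Thus $(u_n)$ is bounded in $H^1(0,T;H)\cap L^2(0,T;V)$. Let $u$ be the weak limit of a subsequence; then $u(0)=u^0$. For $v\in\bigcup V_n$, multiply the equation for $u_n$ by $\theta\in L^2(0,T)$, integrate in time and pass to the limit. This gives (1) almost everywhere for each $v$ in a countable dense subset of $V$. By density, (1) holds for all $v\in V$ outside a single null set of times.

**Uniqueness.** Let $u^0=0$ and $F=0$. For $t<0$ set $u(t)=0$ and $\mu(t)=\mu(0)$. Put $E(t)=\int\mu(t)u'(t)^2$, and test (1) with $u(t)-u(t-h)$, where $h>0$. The inequality $2x(x-y)\ge x^2-y^2$ and the monotonicity of $\mu$ give
$$-2\int b(t)\dot u(t)\big(u(t)-u(t-h)\big)\ge E(t)-\int\mu(t)u'(t-h)^2\ge E(t)-E(t-h).$$
The integral of the right side over $(0,T)$ is $\int_{T-h}^TE\ge0$. Also $(u-u(\cdot-h))/h\to\dot u$ in $L^2(0,T;H)$. Integrating, dividing by $h$ and letting $h\downarrow0$ therefore gives $\int_0^T\!\int b\,\dot u^2\le0$. Hence $u=0$.

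**Regularity.** Test functions supported inside one edge give $\mu u''=b\dot u-F$ on that edge. So on each edge $u$ lies in
$$H^1(0,T;L^2(0,1))\cap L^2(0,T;H^2(0,1)).$$
This space embeds in $C([0,T];H^1(0,1))$ by [5, §5.9.2, Theorem 4]. Since $V$ is closed in $H^1(0,1)^m$, we get $u\in C([0,T];V)$.

Finally, integrate by parts in (1). Only the vertex terms remain. The values of $v$ at the vertices are arbitrary, so the Kirchhoff conditions hold. The same integration by parts shows that a solution of the boundary value problem in this class satisfies (1). ∎

## 5. The conclusions cannot be strengthened

This section is not needed for Theorems 1–3.

### Exactly when the decay is exponential

Let $H_0$ and $V_0$ be the subspaces of functions of mean zero in $H$ and $V$. For $f\in H_0$ put
$$\|f\|_*=\sup\Big\{\int fv:\ v\in V_0,\ \|v'\|\le1\Big\}.$$
Conditions on time integrals of a perturbation are classical for ODEs [11]. One of this kind decides when the decay assertion of [1, Theorem 5.4] is true.

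**Proposition 4.** *Let $b\equiv1$ and $F\in L^2(0,\infty;H)$. Then $\|\tilde u\|$ decays exponentially if and only if*
$$\rho(s)=\sup_{t\ge s}\Big\|\int_s^t\tilde F(\tau)\,d\tau\Big\|_*$$
*decays exponentially.*

*Proof.* The function $\tilde u$ solves (1) with source $\tilde F$, so we may assume that $u=\tilde u$ and $F=\tilde F$.

Suppose $\|u\|$ decays exponentially. Integrating (5) shows that $\int_s^{s+1}\|u'\|^2$ does too. By Cauchy–Schwarz and summation, so does $\int_s^\infty\|u'\|$. Now (1) and (4) give
$$\Big\|\int_s^tF\Big\|_*\le m\|u(t)-u(s)\|+\varepsilon^{-1}\int_s^t\|u'\| ,$$
so $\rho$ decays exponentially.

Conversely, suppose $\rho(s)\le Ce^{-3\eta s}$ with $\eta>0$. Fix $s$ and put $h=e^{-\eta s}$. By the Riesz representation theorem, the equation
$$\int(Jf)v+h^2\int(Jf)'v'=\int fv\qquad(v\in V_0)$$
defines a bounded operator $J:H_0\to V_0$. Taking $v=Jf$ gives
$$\|(Jf)'\|\le h^{-2}\|f\|_*,\qquad\|(Jf)'\|\le h^{-1}\|f\|.$$
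The second bound and the defining equation give $\|f-Jf\|_*\le h\|f\|$.

For $t\ge s$ put $r(t)=J\int_s^tF$ and $z=u-r$. Then $\|r'\|\le h^{-2}\rho(s)\le Ch$. Testing (1) with $z$ gives
$$\frac12\frac d{dt}\|z\|^2+\int\mu z'^2=\int(F-JF)z-\int\mu r'z'\le Ch\,(1+\|F\|)\,\|z'\| ,$$
with constants independent of $s$. By Young's inequality and (4),
$$\frac d{dt}\|z\|^2+\kappa\|z\|^2\le Ch^2(1+\|F\|^2).$$
Multiply by $e^{\kappa t}$ and integrate over $[s,2s]$. Since $z(s)=u(s)$ and $\|r\|\le m\|r'\|\le Ch$, we obtain
$$\|u(2s)\|\le e^{-\kappa s/2}\|u(s)\|+Ce^{-\eta s}.$$
By Theorem 1, $\|u\|$ is bounded, so it decays exponentially. ∎

### The mean can be unbounded

The monotonicity in case 2 of Theorem 2 cannot be dropped. Let $m\ge2$, and take
$$b_1=2+\cos t,\qquad b_2=2-\cos t,\qquad b_j=2\ \ (j>2),\qquad\mu\equiv m^2 .$$
Then $\dot b_j\le b_j$, and $\lambda\ge1$ by (4). So the hypothesis of [1, Theorem 5.8] holds with $c=\frac12$.

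Let $\psi=1-\cos2\pi x$ on edge 1 and $\psi=0$ elsewhere. Put
$$p(t)=\frac{\sin t}{1+t},\qquad k(t)=-\frac1{2m}\int_0^tb_1\dot p\,ds,\qquad u=k+p\psi .$$
Since $\psi'$ vanishes at the vertices, $u$ solves (1) with $F=b\dot u-\mu u''$. We have $\|F(t)\|=O(1/(1+t))$, so $F\in L^2(0,\infty;H)$, and $\int F=2m\dot k+b_1\dot p=0$. However,
$$b_1\dot p=\frac{2\cos t+\cos^2t}{1+t}+O\big((1+t)^{-2}\big),$$
and therefore $\bar u(t)=-\frac1{4m}\log(1+t)+O(1)$ is unbounded.
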